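\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\tp}{tp}
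\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\col}{col}

\title[Implications between amalgamation properties]{All implications between amalgamation and boundary properties in simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all implications between the properties $n$-existence, $n$-uniqueness and $B(n)$, for $n\ge 2$, in simple theories. Goodrick, Kim and Kolesnikov proved that $(n+1)$-existence implies $n$-uniqueness in the presence of $(n-1)$-uniqueness. We show that $k$-uniqueness over models, for any one $k\le n$, is enough. In particular, a stable theory needs no additional hypothesis.

We then prove that this implication completes the list: every pattern of truth values consistent with it and with the known implications occurs in a supersimple theory. For each $n\ge4$ there are stable theories with $B(n)$ but without $n$-uniqueness, and with $n$-uniqueness but without $(n+1)$-existence. We also show that, in a stable theory, the automorphism group attached to a failure of $B(n+1)$ is nilpotent of class at most $n-1$, and that this bound is sharp.
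\end{abstract}

\maketitle

\section*{Introduction}

The Independence Theorem of Kim and Pillay \cite{KP} and the stationarity of strong types are the first members of two families of properties. The property of $n$-existence, which we abbreviate $E(n)$, says that every compatible independent system of closed sets indexed by the proper subsets of $n$ has an amalgam. The property of $n$-uniqueness, $U(n)$, says that there is at most one amalgam. The boundary property $B(n)$ is the weakening of $U(n)$ in which only one facet is allowed to be twisted. These properties were developed in \cite{DKM,KKT,Hr,GK}, and the relations between them were studied systematically by Goodrick, Kim and Kolesnikov in \cite{GKK1}. The following hold in every simple theory:
\begin{enumerate}
\item[(R0)] $B(2)$, $E(2)$ and $E(3)$;
\item[(R1)] $U(n)$ implies $B(n)$;
\item[(R2)] $U(n-1)$ and $B(n)$ together imply $U(n)$, for $n\ge3$;
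\item[(R3)] $U(n)$ and $E(n)$ together imply $E(n+1)$.
\end{enumerate}
The last of these is due to Hrushovski \cite{Hr}. In the opposite direction, it is shown in \cite[Corollary~3.17]{GKK1} that $U(n-1)$ and $E(n+1)$ imply $U(n)$. Consequently $B(n)$, $U(n)$ and $E(n+1)$ are equivalent in a stable theory that has uniqueness in all dimensions below $n$.

Later work keeps an assumption on the lower dimensions. It is a hypothesis in the construction of polygroupoids \cite{GKK2}, in the Hurewicz correspondence \cite{GKK3}, and in the versions of (R3) over a fixed base in \cite[Section~1]{EKZ} and \cite[Lemma~2.11]{Sch}. (In \cite{Sch} it is part of the definition of $n$-uniqueness, and \cite[Proposition~1.2]{EKZ} should be read with that convention.) In this paper, as in \cite{GKK1}, each property refers to a single dimension. We find out exactly what survives without the assumption.

In Section~3 we prove that if a simple theory has $k$-uniqueness \emph{over models} for some $k$ with $2\le k\le n$, then $(n+1)$-existence over a set $A$ implies $n$-uniqueness over $A$ (Theorem~\ref{main}). In particular,
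\begin{enumerate}
\item[(R4)] $U(k)$ and $E(n+1)$ together imply $U(n)$, whenever $2\le k\le n$.
\end{enumerate}
The theorem of \cite{GKK1} is the case $k=n-1$. The case $k=2$ says that in every stable theory
\[
E(n+1)\ \Longrightarrow\ U(n)\ \Longrightarrow\ B(n).
\]
One would like to reverse these arrows, as one can for $n\le3$. In Section~4 we construct stable theories showing that, for every $n\ge 4$, neither arrow can be reversed (Corollary~\ref{strict}). The examples are double covers in the tradition of Hrushovski's example in \cite{DKM} and its generalizations in \cite{PS,GKK2}. The new feature is that the covers live on a simplicial complex built from colored points, instead of a full simplex.

Section~5 contains our main result (Theorem~\ref{classification}): \emph{a set of properties $E(n)$, $U(n)$, $B(n)$ is the set of those that hold in some simple theory if and only if it is closed under} (R0)--(R4). So there are no further implications, even with infinitely many premises or with disjunctive conclusions.

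Section~2 is independent of the rest and concerns another theorem of \cite{GKK1}: for a Morley sequence in a stable theory, the group $\Aut(\widetilde{ab}/\ov a\,\ov b)$ that measures the failure of $B(3)$ is abelian. In \cite{GKK3} the corresponding group for $B(n+1)$ is shown to be abelian under uniqueness in all dimensions up to $n$. We show that, for arbitrary independent tuples, it is abelian as soon as $B(k)$ holds for a single $k$ with $k\ge 3$ and $n/2+1\le k\le n$. In any stable theory it is nilpotent of class at most $n-1$, and this class is attained.

\section{The basic amalgamation properties}

Throughout, $T$ is a complete simple theory with monster model $\C$, and we work in $\C^{heq}$. A set is \emph{closed} if it is boundedly closed, and a model is identified with its closure. We write $n=\{0,\dots,n-1\}$, and $\Pw^-(n)$ for the set of proper subsets of $n$, ordered by inclusion. The definitions are those of \cite{Hr,GKK1}.

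\begin{definition}
Let $A$ be closed and $n\ge2$. An \emph{$n$-amalgamation problem over $A$} is a functor $\A$ from $\Pw^-(n)$ to the category of closed sets containing $A$ and elementary maps over $A$, such that in each $\A(s)$ the images of the sets $\A(\{i\})$, $i\in s$, are independent over $A$ and have closure $\A(s)$ over $A$. A \emph{solution} is an extension of $\A$ to $\Pw(n)$ with the same properties.

We say that $E(n)$ holds \emph{over $A$} if every such problem has a solution. We say that $U(n)$ holds \emph{over $A$} if any two solutions of such a problem are isomorphic by a map commuting with the transition maps. When no base is mentioned, the property is required over all closed sets.
\end{definition}

\begin{definition}
An \emph{$n$-system over $A$} is an $A$-independent sequence $a=(a_0,\dots,a_{n-1})$ of possibly infinite tuples. Its \emph{faces} are the sets $\ov a_s=\bdd(A\cup\{a_i: i\in s\})$ for $s\subseteq n$, and its \emph{facets} are the sets $F_i=\ov a_{n\setminus\{i\}}$.
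\begin{enumerate}
\item A \emph{twist} of $\ov a_s$ is an elementary permutation of $\ov a_s$ that fixes $\ov a_t$ pointwise for all $t\subsetneq s$.
\item A \emph{boundary isomorphism} from $a$ to an $n$-system $b$, possibly over another base, is a family of elementary bijections $\varphi_s:\ov a_s\to\ov b_s$, $s\subsetneq n$, such that $\varphi_t$ extends $\varphi_s$ whenever $s\subseteq t$.
\item $T$ has $B(n)$ if every $n$-system satisfies
\[
F_{n-1}\cap\dcl(F_0\cup\dots\cup F_{n-2})=\dcl\Big(\bigcup_{s\subsetneq\{0,\dots,n-2\}}\ov a_s\Big).
\]
\end{enumerate}
\end{definition}

We use the following reformulations without further mention.

\begin{fact}[{\cite[Proposition~1.9 and Lemma~3.3]{GKK1}}]\
\begin{enumerate}
\item $U(n)$ holds over $A$ if and only if $\bigcup_s\varphi_s$ is elementary for every boundary isomorphism $\varphi$ defined on an $n$-system over $A$.
\item For $n\ge3$, $B(n)$ holds if and only if, in every $n$-system, every twist of $F_{n-1}$ extends to an automorphism of $\C$ fixing the other facets pointwise.
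\end{enumerate}
\end{fact}

\begin{fact}[{\cite{Hr}; \cite[Section~1, Remark~3.2, Fact~3.9, Proposition~3.14]{GKK1}}]\label{known}
Every simple theory satisfies \textup{(R0)--(R3)}. A simple theory has $U(2)$ if and only if it is stable.
\end{fact}

\section{The automorphism group of a witness}

Let $n\ge2$ and let $a=(a_0,\dots,a_n)$ be an $(n+1)$-system with facets $F_0,\dots,F_n$. Put
\[
\widetilde a=F_n\cap\dcl(F_0\cup\dots\cup F_{n-1}),\qquad \partial a=\bigcup_{s\subsetneq n}\ov a_s .
\]
Let $\Gamma(a)$ be the group of elementary permutations of $\widetilde a$ that fix $\partial a$ pointwise. For a Morley sequence of a type $p$ in a stable theory, this is the group $\Gamma_n(p)$ of \cite{GKK3}. For $n=2$ it is then the group shown to be abelian in \cite[Theorem~2.18]{GKK1}.

\begin{theorem}\label{nilpotent}
Suppose that either $k=2$ and $T$ is stable, or $3\le k\le n+1$ and $T$ has $B(k)$. Then $\Gamma(a)$ is nilpotent of class less than $\lceil n/(k-1)\rceil$. In particular, the class is at most $n-1$ if $T$ is stable, and $\Gamma(a)$ is abelian if $2(k-1)\ge n$.
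\end{theorem}

\begin{proof}
Let $c=\lceil n/(k-1)\rceil$, and cover $n$ by sets $I_1,\dots,I_c$ of size $k-1$. Take $\sigma_1,\dots,\sigma_c\in\Gamma(a)$, and extend each of them to a twist of $F_n$.

The tuples $a_i$, $i\in I_j\cup\{n\}$, form a $k$-system over $\ov a_{n\setminus I_j}$. Its facets are the $F_i$, $i\in I_j\cup\{n\}$, and $\sigma_j$ is still a twist of $F_n$ in this system. By $B(k)$, or by stationarity if $k=2$, the map $\sigma_j$ extends to an automorphism $\hat\sigma_j$ fixing $F_i$ pointwise for all $i\in I_j$.

Each $\hat\sigma_j$ fixes the base and all of $a_0,\dots,a_n$, so it preserves every facet setwise. For each $i<n$, one of the $\hat\sigma_j$ acts trivially on $F_i$, and hence so does the iterated commutator $[\hat\sigma_1,\dots,\hat\sigma_c]$. This commutator therefore fixes $\widetilde a$ pointwise, that is, $[\sigma_1,\dots,\sigma_c]=1$.
\end{proof}

The next example is modelled on the groups of polynomial sequences in a nilpotent group, often called Hall--Petresco groups.

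\begin{proposition}
For every $n\ge2$ there is an $(n+1)$-system $a$ in a stable theory such that $\Gamma(a)$ has nilpotency class exactly $n-1$.
\end{proposition}

\begin{proof}
Fix a prime $p>n$. Let $V$ be the group of upper unitriangular $n\times n$ matrices over $\F_p$, which has class $n-1$. Let $V[t]$ be the group of such matrices over $\F_p[t]$ whose $(r,r')$ entry has degree at most $r'-r$. Take disjoint countably infinite sets $\Omega_0,\dots,\Omega_n$. Let $K$ be the group of all functions $g:\prod_i\Omega_i\to V[t]$ such that, for each $i\le n$, the value of $g(x)$ at $t=i$ does not depend on $x_i$.

The group $K$ acts on $Y_i=(\prod_{j\ne i}\Omega_j)\times V$, multiplying the last coordinate on the left by $g(x)|_{t=i}$. The group $\Sigma=\prod_i\Sym(\Omega_i)$ acts on the other coordinates. Let $M$ be the disjoint union of all the $\Omega_i$ and $Y_i$, with $K$ acting trivially on the $\Omega_i$, and equip $M$ with all relations invariant under $G=K\rtimes\Sigma$. Since $K$ is compact and $\Sigma$ is closed, $\Aut(M)=G$. All the relations are $\Sigma$-invariant, so $M$ is $\omega$-categorical and is a reduct of a structure interpretable in the pure sets $\Omega_i$. Thus $M$ is stable and the $\Omega_i$ are strongly minimal. Any points $a_i\in\Omega_i$ form an $(n+1)$-system over $\acl^{eq}(\emptyset)$.

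Let $\Phi_i\subseteq F_i$ be the fiber of $Y_i$ above $(a_j)_{j\ne i}$. If $g\in K$ fixes $\Phi_0,\dots,\Phi_{n-1}$ pointwise, then the entries of $g(a)-1$ have degree less than $n$ and have $n$ roots. So $g(a)=1$ and $g$ fixes $\Phi_n$ pointwise. The stabilizer of $a$ in $\Sigma$ acts trivially on all these fibers, and we conclude that $\Phi_n\subseteq\widetilde a$. The constant functions with values in $V$ act faithfully on $\Phi_n$. By Theorem~\ref{nilpotent}, it is now enough to show that they fix $\partial a$ pointwise.

Let $i<n$ and $y\in\ov a_{n\setminus\{i\}}$. The stabilizer in $G$ of $(a_j)_{j\ne i,n}$ acts on the finite orbit of $y$; let $H$ be the kernel of this action. Since $\Sym(\omega)$ has no proper subgroup of finite index, $H$ contains $\Sym(\Omega_i)$ and $\Sym(\Omega_n)$. Let $D$ be a matrix unit just above the diagonal and let $j\in\{i,n\}$. For $Z\subseteq\Omega_j$, define $g_Z\in K$ by $g_Z(x)=1+(t-j)D$ if $x_j\in Z$, and $g_Z(x)=1$ otherwise. The elements $g_Z$ with $Z$ infinite and coinfinite are conjugate under $\Sym(\Omega_j)$, so they have the same image $\gamma$ modulo $H$. Splitting $Z$ into two infinite parts gives $\gamma=\gamma^2$. Hence $\gamma=1$ and $g_{\Omega_j}\in H$.

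Thus $H$ contains the constant functions $1+(t-i)D$ and $1+(t-n)D$, and therefore $1+(n-i)D$ and $1+D$. The matrices $1+D$ generate $V$, so $V$ fixes $y$.
\end{proof}

The points $a_i$ in this example have different types. We do not know whether $\Gamma(a)$ can be non-abelian for a Morley sequence in a stable theory.

\section{From $(n+1)$-existence to $n$-uniqueness}

As in \cite{GKK1}, we correct an elementary map by one twist at a time. There, the twists are extended by first proving $B(n)$. Here we extend them by placing copies of the vertices in the base, at the price of shrinking the base at each step. This is a finite substitute for the coheir argument that gives amalgamation over models in stable theories \cite{DKM}.

Fix an $n$-system $a$ over a closed set $A$. Call a closed set $C\supseteq A$ \emph{admissible} if it is independent from $a$ over $A$. Then $a$ is also an $n$-system over $C$, and we denote its faces over $C$ by $\ov a^{\,C}_s$. The following lemma is the only place where existence is used.

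\begin{lemma}\label{basechange}
Suppose that $E(n+1)$ holds over $A$. Let $\varphi$ be a boundary isomorphism from $a$ to an $n$-system $b$ over $A$, with $\varphi_\emptyset$ the identity, and let $C$ be admissible. Then there is a boundary isomorphism $\psi$, defined on the system $a$ over $C$, such that $\psi_s$ extends $\varphi_s$ for all $s\subsetneq n$.
\end{lemma}

\begin{proof}
We define a problem over $A$ on the proper subsets of $n\cup\{*\}$. For $s\subsetneq n$ put $\A(s)=\ov a_s$ and $\A(s\cup\{*\})=\ov a^{\,C}_s$, and put $\A(n)=\ov b_n$. The transition map from $\A(s)$ to $\A(n)$ is $\varphi_s$, and all other transition maps are inclusions. This is a functor, because $n$ is maximal among the proper subsets and the $\varphi_s$ are compatible.

Take a solution. After applying an automorphism, we may assume that it maps $\A(n)=\ov b_n$ identically into the top set. Let $\psi_s$ be the map from $\A(s\cup\{*\})$ into the top set, and let $C'=\psi_\emptyset(C)$. Then $b$ is an $n$-system over $C'$, and $\psi_s$ maps $\ov a^{\,C}_s$ onto $\ov b^{\,C'}_s$. By functoriality, the $\psi_s$ are compatible and extend the $\varphi_s$.
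\end{proof}

Let $\psi$ be a boundary isomorphism defined on $a$ over an admissible set $M$. Let $C$ be closed with $A\subseteq C\subseteq M$, and let $\cF\subseteq\Pw^-(n)$ be closed under subsets. We say that $\psi$ is \emph{elementary on $\cF$ over $C$} if the union of the maps $\psi_t\restriction\ov a^{\,C}_t$, $t\in\cF$, is elementary.

\begin{lemma}\label{descent}
Let $A\subseteq C\subseteq D\subseteq M$ be closed. Let $s$ be a minimal element of $\Pw^-(n)\setminus\cF$, with $|s|\ge2$. Suppose that $D$ contains a realization of $\tp\big((a_i)_{i\notin s}/\ov a^{\,C}_s\big)$. If $\psi$ is elementary on $\cF$ over $D$, then it is elementary on $\cF\cup\{s\}$ over $C$.
\end{lemma}

\begin{proof}
Let $\tau$ be an automorphism that agrees with $\psi_t$ on $\ov a^{\,D}_t$ for all $t\in\cF$. Let $\sigma$ be an automorphism extending $\tau^{-1}\circ\psi_s$. All proper subsets $u$ of $s$ are in $\cF$, so $\sigma$ fixes $\ov a^{\,D}_u$ pointwise for each of them. As $|s|\ge2$, it follows that $\sigma$ fixes $C$ and each $a_i$ with $i\in s$. Hence $\sigma$ maps $\ov a^{\,C}_s$ onto itself.

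Choose an automorphism $\rho$ that fixes $\ov a^{\,C}_s$ pointwise and sends $a_i$ into $D$ for every $i\notin s$. Put $\theta=\tau\rho^{-1}\sigma\rho$. On $\ov a^{\,C}_s$ we have $\theta=\tau\sigma=\psi_s$. If $t\in\cF$, then $t\cap s$ is a proper subset of $s$ and
\[
\rho(\ov a^{\,C}_t)\subseteq\ov a^{\,D}_{t\cap s}.
\]
Thus $\rho^{-1}\sigma\rho$ is the identity on $\ov a^{\,C}_t$, and $\theta=\tau=\psi_t$ there.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be simple and $2\le k\le n$. Suppose that $T$ has $k$-uniqueness over every model. If $T$ has $(n+1)$-existence over a closed set $A$, then it has $n$-uniqueness over $A$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a boundary isomorphism defined on an $n$-system $a$ over $A$. We may assume that $\varphi_\emptyset$ is the identity. Let $\cF_0$ consist of the proper subsets of $n$ that do not properly contain $\{0,\dots,k-2\}$. List the other proper subsets as $s_1,\dots,s_r$, in order of nondecreasing size, and let $\cF_j=\cF_0\cup\{s_1,\dots,s_j\}$. Then each $\cF_j$ is closed under subsets, $s_j$ is minimal outside $\cF_{j-1}$, and $|s_j|\ge k\ge2$.

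We construct admissible sets $A=C_r\subseteq C_{r-1}\subseteq\dots\subseteq C_0$. Given $C_j$, let $a'$ realize a nonforking extension of $\tp\big((a_i)_{i\notin s_j}/\ov a^{\,C_j}_{s_j}\big)$ to $\ov a^{\,C_j}_n$. This type does not fork over $C_j$, so $a'$ is independent from $a$ over $C_j$. Hence $C_{j-1}=\bdd(C_ja')$ is admissible. Finally, by extension, choose an admissible model $M\supseteq C_0$.

By Lemma~\ref{basechange}, $\varphi$ extends to a boundary isomorphism $\psi$ defined on $a$ over $M$. Consider the $k$-system over $M$ with vertices
\[
a_0,\ \dots,\ a_{k-2},\ (a_{k-1}\dots a_{n-1}).
\]
Its proper faces are among the $\ov a^{\,M}_t$ with $t\in\cF_0$, and they cover these sets. By $k$-uniqueness over $M$, the family $\psi$ is elementary on $\cF_0$ over $M$, and so over $C_0$. Applying Lemma~\ref{descent} for $j=1,\dots,r$, we see that $\psi$ is elementary on $\cF_j$ over $C_j$. For $j=r$ this says that $\bigcup_s\varphi_s$ is elementary.
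\end{proof}

This proves (R4). Since one may take $k=n$, the hypothesis of the theorem is necessary as well as sufficient.

\begin{corollary}\label{optimal}\
\begin{enumerate}
\item A simple theory with $(n+1)$-existence has $n$-uniqueness if and only if it has $k$-uniqueness over models for some $k$ with $2\le k\le n$.
\item In a stable theory, $(n+1)$-existence over a closed set implies $n$-uniqueness over that set, for every $n\ge2$.
\end{enumerate}
\end{corollary}

\section{Examples}

\subsection{Covers}

We first set up a class of structures in which the three properties can be checked combinatorially.

\begin{definition}
A \emph{basic cover} is a countably infinite structure in a finite relational language. The language includes a predicate $\Omega$ for the set of \emph{points} and a binary relation assigning to each element $x$ a nonempty set $\supp(x)\subseteq\Omega$. For $A\subseteq\Omega$ we write $\gen A=\{x:\supp(x)\subseteq A\}$. We require that:
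\begin{enumerate}
\item $\supp(x)=\{x\}$ for every point $x$, and there is a finite bound on the sizes of supports and on the number of elements with a given support;
\item for finite $A,A'\subseteq\Omega$, every isomorphism $\gen A\to\gen{A'}$ extends to an automorphism.
\end{enumerate}
A \emph{cover} is a disjoint union of countably many basic covers, each in its own sort.
\end{definition}

A cover is $\omega$-categorical, and in its monster model every isomorphism between small sets of the form $\gen A$ is elementary. The \emph{naive} versions of $E(m)$, $U(m)$ and $B(m)$ are obtained by taking the closure of a real set $X$ to be $\gen{\supp X}$, and by calling sets independent over $\gen A$ when their supports are pairwise disjoint outside $A$. For $B(m)$, $m\ge3$, we use the formulation by twists.

A naive problem, boundary isomorphism or twist splits into its restrictions to the sorts. Therefore \emph{a cover has one of the naive properties if and only if all of its basic components do}. The next lemma is a standard argument, going back to Hrushovski.

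\begin{lemma}\label{covers}
If a cover has naive $E(2)$ and $E(3)$, then its theory is supersimple, and each of $E(m)$, $U(m)$, $B(m)$ is equivalent to its naive version.
\end{lemma}

\begin{proof}
By naive $E(2)$, an element outside $\gen A$ has infinitely many conjugates over $\gen A$. So the real algebraic closure of $X$ is $\gen{\supp X}$. Consider the relation $\supp X\cap\supp Y\subseteq\supp Z$. It is invariant, symmetric and transitive, and has finite character. A finite tuple is independent in this sense from any set over a finite subset. Naive $E(2)$ gives extension, and naive $E(3)$ gives the Independence Theorem. By \cite[Theorem~4.2]{KP}, the theory is supersimple and this relation is nonforking.

Next we check weak elimination of imaginaries. Let $y=f(a)$ be an imaginary, where $f$ is $\emptyset$-definable and $a$ enumerates a finite set $\gen X$. Let $A=\acl^{eq}(y)\cap\Omega\subseteq X$. By Neumann's lemma there is a conjugate $a'$ of $a$ over $\acl^{eq}(y)$ with $\supp a\cap\supp a'=A$. Note that $f(a')=f(a)$.

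Suppose that $y\notin\dcl\gen A$. Then $f$ takes different values on two realizations of $\tp(a/\gen A)$. Comparing them with a third realization independent from both, we find independent realizations $b,b'$ with $f(b)\ne f(b')$. By naive $E(3)$ there are $c_0,c_1,c_2$ with $c_0c_1\equiv c_0c_2\equiv aa'$ and $c_1c_2\equiv bb'$ over $\gen A$. Then $f(c_1)=f(c_0)=f(c_2)\ne f(c_1)$, which is absurd. So $y\in\dcl\gen A$, and $\gen A\subseteq\acl^{eq}(y)$.

Supersimple theories eliminate hyperimaginaries \cite{BPW}. Hence the closed sets in $\C^{heq}$ are exactly the definable closures of the sets $\gen A$, and the lemma follows.
\end{proof}

A \emph{configuration with $v$ vertices} is a sequence $A,A_0,\dots,A_{v-1}$ of pairwise disjoint sets of points. For $s\subseteq v$ we put $X_s=A\cup\bigcup_{i\in s}A_i$. A naive $v$-system has faces $\gen{X_s}$ for some configuration.

\subsection{Stable covers on a colored complex}

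Fix integers $3\le l\le n$ and $e\in\{1,2\}$. Put
\[
J=n-l,\qquad N=n+e-1,
\]
and let $P$ be a set of $N$ \emph{colors}. Let $X$ be a set of points, each with a color, and write $\col(X)$ for the set of colors that occur. Define $L(X)$ to be the simplicial complex on $P\sqcup X$ whose faces are the sets $I\cup u$ with
\[
I\subseteq P,\quad |I|\le J,\quad u\subseteq X\text{ finite},\quad \col(u)\cap I=\emptyset .
\]
All chains and cochains have coefficients in $\F_2$. \emph{We grade faces by their number of elements}, so a $j$-face has $j$ elements and the empty face has degree $0$. Cochains are arbitrary functions on faces, so $H^j$ is the dual of $H_j$.

For $q\in C^n(L(X))$ we define a structure $M(X,q)$. It consists of the points $X$ and the pairs $(F,\epsilon)$, where $F$ is an $(n-1)$-face and $\epsilon\in\F_2$. The support of $(F,\epsilon)$ is $F\cap X$, which is nonempty as $J\le n-3$. Unary predicates record the color of a point and the set $F\cap P$. An $n$-ary relation $Q$ holds of $(F_1,\epsilon_1),\dots,(F_n,\epsilon_n)$ when the $F_i$ are all the $(n-1)$-element subsets of an $n$-face $F$ and $\sum_i\epsilon_i=q(F)$. The following is immediate:
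\begin{equation}\label{iso}
\parbox{0.82\textwidth}{the isomorphisms $M(X,q)\to M(X,q')$ fixing $X$ pointwise are the maps $(F,\epsilon)\mapsto(F,\epsilon+z(F))$ with $\delta z=q+q'$.}
\end{equation}

Let $\cS(l,n,e)=M(\Omega,0)$, where $\Omega$ has countably infinitely many points of each color. If $l=n$, then $L(X)$ is a full simplex, and apart from the colors we obtain the examples of \cite{PS,GKK2}.

The role of the colors can be seen in $\cS(3,4,2)$. Five points of different colors span a sphere that nothing fills, and this obstructs $5$-existence. But any four points miss some color, and the cone with that color as apex fills their boundary. This is why $4$-uniqueness can survive.

For a configuration with $v\ge0$ vertices, let
\[
L=L(X_v),\qquad \partial L=\bigcup_{s\subsetneq v}L(X_s).
\]
Let $W$ be the chain complex spanned by the sets $I\subseteq P$ such that
\[
|I|\le J,\qquad \col(A)\subseteq I,\qquad \col(A_i)\not\subseteq I\ \text{ for all } i<v .
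\]
The degree of $I$ is $|I|$, and its boundary is $\sum_{c\in I\setminus\col(A)}(I\setminus\{c\})$.

\begin{lemma}\label{homology}\
\begin{enumerate}
\item If $j>J$, then $H_j(L(X))=0$ for every $X$, and for every configuration $H_j(\partial L)\cong H_{j+1-v}(W)$.
\item $H_i(W)=0$ if $i<0$, or $i>J$, or $i<\min(J,N-v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relative chain complex of $(L,\partial L)$ is spanned by the faces $I\cup u$ such that $u$ meets every $A_i$. Call $u$ a \emph{transversal} if it consists of exactly one point from each $A_i$. Define a linear map $\pi$ into $W$ by sending $I\cup u$ to $I$ if $u$ is a transversal and $\col(A)\subseteq I$, and to $0$ otherwise.

We check that $\pi$ commutes with the boundary. This is clear if $u$ is a transversal or $|u|\ge v+2$. Suppose that $|u|=v+1$. If $u$ has two points in some $A_i$, then the two transversals in its boundary contribute equal terms, which cancel. Otherwise $u$ has a point in $A$. The color of that point is not in $I$, so all terms vanish.

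Filter both complexes by $|I|$. For fixed $I$, let $A^I$ and $A_i^I$ be the sets of points of $A$ and $A_i$ with color outside $I$. The summand of the associated graded complex that belongs to $I$ is the tensor product of the augmented chain complex of the simplex on $A^I$ and the unaugmented chain complexes of the simplices on the $A_i^I$. By the K\"unneth formula it is acyclic unless $A^I$ is empty and all the $A_i^I$ are nonempty, that is, unless $I$ is a generator of $W$. In that case its homology is one-dimensional and is generated by any transversal. The filtration is finite, so $\pi$ induces isomorphisms
\[
H_j(L,\partial L)\cong H_{j-v}(W)\qquad\text{for all } j.
\]
Taking $v=0$ and $A=X$ gives $H_j(L(X))=0$ for $j>J$. The second assertion follows from the long exact sequence of the pair.

(2) The first two cases are trivial. For subsets $c,c_0,\dots,c_{v-1}$ of $P$, define $W(c;c_0,\dots,c_{v-1})$ like $W$, with these sets in place of $\col(A)$ and the $\col(A_i)$, but without the restriction $|I|\le J$. Dropping the restriction does not change the homology in degrees below $J$. So it suffices to show that this complex has no homology in degrees below $N-v$. (This is the bound familiar from the Taylor resolution of a monomial ideal.)

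For $v=0$ the complex is acyclic unless $c=P$, in which case it is concentrated in degree $N$. The induction step follows from the short exact sequence
\begin{multline*}
0\to W(c;c_0,\dots,c_{v-1})\to W(c;c_0,\dots,c_{v-2})\\
\to W(c\cup c_{v-1};c_0,\dots,c_{v-2})\to0 .\qedhere
\end{multline*}
\end{proof}

Since $n-2>J$, part (1) applies in the degrees $n-2$, $n-1$ and $n$.

\begin{lemma}\label{dictionary}
The structure $\cS(l,n,e)$ is a basic cover. For $v\ge2$ it has:
\begin{enumerate}
\item naive $E(v)$ if and only if $H_n(\partial L)=0$ for all configurations with $v$ vertices;
\item naive $U(v)$ if and only if $H_{n-1}(\partial L)=0$ for all configurations with $v$ vertices;
\item naive $B(v)$, provided that $v\ge3$ and $H_{n-2}(\partial L)=0$ for all configurations with $v-1$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{iso}, an isomorphism $\gen A\to\gen{A'}$ is the composition of a color-preserving bijection and a cocycle $z\in C^{n-1}(L(A))$. For finite $A$ the bijection extends to a color-preserving permutation of $\Omega$. By Lemma~\ref{homology}, $z=\delta y$ for some $y$. If we extend $y$ by zero to $L(\Omega)$, then $\delta y$ is a cocycle extending $z$. So we have a basic cover.

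In the monster model, labelling the two elements of each fiber identifies $\gen X$ with some $M(X,q)$. The condition $\delta q=0$ does not depend on the labelling and is first-order, so it holds. Hence $q$ is a coboundary and $\gen X\cong M(X,0)$. Up to isomorphism, then, the naive closed sets are exactly the $M(X,q)$ with $\delta q=0$.

(1) Given a naive $v$-amalgamation problem, identify its points along the transition maps to obtain a configuration. Every face of $\partial L$ lies in $L(X_s)$ for a least $s$, so the fibers can be identified and labelled consistently as well. The problem then consists of the structures $M(X_s,q\restriction L(X_s))$ and inclusions, for a cocycle $q\in C^n(\partial L)$. Every cocycle arises in this way. A solution is a compatible family of embeddings into $M(X_v,0)$, which we may take to fix the points. By \eqref{iso}, it exists if and only if $q$ is a coboundary on $\partial L$.

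(2) Given a boundary isomorphism, identify both systems with $M(X_v,0)$ so that it fixes the points. It is then given by a cocycle $z\in C^{n-1}(\partial L)$, and every cocycle occurs. Its union is elementary if and only if $z$ extends to a cocycle on $L$. Since $H^{n-1}(L)=0$, this happens if and only if $z$ is a coboundary on $\partial L$.

(3) Let $L'$ and $\partial L'$ be the complexes of the configuration obtained by omitting $A_{v-1}$. As $v\ge3$, a twist of the corresponding facet fixes its points. So it is a cocycle $z\in C^{n-1}(L')$ vanishing on $\partial L'$. Write $z=\delta y$ on $L'$. The restriction of $y$ to $\partial L'$ is a cocycle, and hence a coboundary by hypothesis. After subtracting a coboundary from $y$, we may assume that $y$ vanishes on $\partial L'$. Extend $y$ by zero to $L$. Then $\delta y$ extends $z$ and vanishes on $L(X_{v\setminus\{i\}})$ for all $i<v-1$.
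\end{proof}

\begin{proposition}\label{stableex}
The theory of $\cS(l,n,e)$ is stable. It fails
\[
B(l),\quad U(l),\quad E(l+1),\dots,E(n+1),
\]
and, if $e=1$, also $U(l+1),\dots,U(n)$. It has all the other properties $E(m)$, $U(m)$, $B(m)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{homology}(1) and~\ref{dictionary}, the naive properties $B(m)$, $U(m)$ and $E(m+1)$ are governed by the groups $H_{n-m}(W)$, for configurations with $v=m-1$, $v=m$ and $v=m+1$ vertices respectively. The vanishing of these groups is sufficient in all three cases, and necessary in the last two.

If $m<l$ or $m>n$, the groups vanish by Lemma~\ref{homology}(2). In particular naive $E(2)$, $E(3)$ and $U(2)$ hold. So Lemma~\ref{covers} applies, and the theory is stable.

If $l<m\le n$, then $n-m<J$. The group therefore vanishes whenever $n-m<N-v$, that is, whenever $v<m+e-1$. This gives $B(m)$, and also $U(m)$ if $e=2$.

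Now let $l\le m\le n$ and $v\ge m+e-1$. Choose $A$ with exactly $n-m$ colors. There are $m+e-1$ other colors. Choose the $A_i$ to be singletons having these other colors, each color occurring at least once. Then $\col(A)$ is the only generator of $W$, so $H_{n-m}(W)\ne0$. Thus $E(m+1)$ fails, and so does $U(m)$ if $e=1$.

Finally, $E(l)$ and $U(l-1)$ hold while $E(l+1)$ fails. So $U(l)$ fails by (R3), and $B(l)$ fails by (R2).
\end{proof}

\begin{corollary}\label{strict}
In stable theories, $E(n+1)$ implies $U(n)$ and $U(n)$ implies $B(n)$. Both converses hold for $n\le3$, and both fail for every $n\ge4$.
\end{corollary}

\begin{proof}
The implications are Corollary~\ref{optimal} and (R1). The converses for $n\le3$ follow from Fact~\ref{known}. For $n\ge4$, the theory of $\cS(3,n,1)$ has $B(n)$ but not $U(n)$, and the theory of $\cS(3,n,2)$ has $U(n)$ but not $E(n+1)$.
\end{proof}

\subsection{Unstable covers}

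The remaining examples are known; we need to record exactly which properties they have. For $r\ge2$, let $\cR(r)$ be the random $r$-uniform hypergraph. For $3\le r<m$, let $\cH(r,m)$ be the generic $r$-uniform hypergraph with no clique on $m$ points (compare \cite{KKT}). These are basic covers in which every element is a point.

For $r\ge3$, consider the finite structures $M(X,q)$ with $n=r$, $J=0$, a single color, and an \emph{arbitrary} cochain $q$. By \eqref{iso} and extension of cochains, this class has amalgamation over substructures of the form $\gen A$. Let $\cG(r)$ be its Fra\"\i ss\'e limit with respect to these substructures, which is a basic cover. The structure $\cG(3)$ is the example of \cite[Section~5.1]{GKK1}, where the existence of analogues in higher dimensions is also noted.

\begin{proposition}\label{unstableex}
These structures have naive $E(2)$ and $E(3)$, and they fail exactly the following properties:
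\begin{enumerate}
\item $\cR(r)$ fails $U(2),\dots,U(r)$;
\item $\cH(r,m)$ fails $U(2),\dots,U(r)$ and $E(r+1),\dots,E(m)$;
\item $\cG(r)$ fails $U(2),\dots,U(r)$ and $B(r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{covers}, it is enough to consider the naive properties. In all three structures, every element and every instance of a basic relation is supported by at most $r$ points. If $v>r$, any $r$ points of a $v$-system lie in one facet, so $U(v)$ holds.

In the hypergraphs, $B(v)$ holds for all $v\ge3$, since twists fix all points. For $v\le r$, take $v$ singleton vertices over a base of $r-v$ points. These $r$ points may or may not form an edge, so $U(v)$ fails.

Given a $v$-amalgamation problem of hypergraphs, take the union of its faces, with no new edges. This is a solution in $\cR(r)$. It is a solution in $\cH(r,m)$ unless it contains an $m$-clique, and such a clique must meet every $A_i$. That is impossible if $v>m$. It is also impossible if $v\le r$, because the clique would then contain an edge meeting every $A_i$. If $r<v\le m$, split an $m$-clique into $v$ singleton vertices and a base. Its proper faces form a problem with no solution in $\cH(r,m)$.

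In $\cG(r)$, a problem is given by a cochain on $\partial L$, as in Lemma~\ref{dictionary}. Any extension of the cochain to $L$ gives a solution, so $E(v)$ holds for all $v$. By \eqref{iso}, a twist is a cocycle, and it extends as $B(v)$ requires if and only if it extends to a cocycle on $L$ vanishing on the other facets. This condition involves neither $q$ nor, as $J=0$, the colors. So $\cG(r)$ has $B(v)$ exactly when $\cS(r,r,1)$ does, that is, when $v\ne r$. Now $U(r)$ fails by (R1). Since $E(r+1)$ holds, (R4) shows that $U(v)$ fails for all $v\le r$.
\end{proof}

\section{There are no other implications}

\begin{theorem}\label{classification}
Let $\Delta$ be a subset of $\{E(n),U(n),B(n):n\ge2\}$. The following are equivalent.
\begin{enumerate}
\item Some simple theory has the properties in $\Delta$ and none of the others.
\item $\Delta$ is closed under the rules \textup{(R0)--(R4)}.
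\end{enumerate}
The theory in \textup{(1)} can be taken to be countable, many-sorted, $\omega$-categorical and supersimple. It is stable if and only if $U(2)\in\Delta$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is Fact~\ref{known} together with Theorem~\ref{main}.

Assume (2). For each property outside $\Delta$, we find a basic cover from Section~4 that fails this property and has all the properties in $\Delta$. By Lemma~\ref{covers} and the observation preceding it, the disjoint union of these covers is then as required. (If no property lies outside $\Delta$, take an infinite set.) We read off the failing properties from Propositions~\ref{stableex} and~\ref{unstableex}.

Let $\kappa$ be the least $k$ with $U(k)\in\Delta$, or $\infty$ if there is none. By (R4) and (R1),
\begin{equation}\label{chain}
E(m+1)\in\Delta\ \Longrightarrow\ U(m)\in\Delta\ \Longrightarrow\ B(m)\in\Delta\qquad\text{for all } m\ge\kappa .
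\end{equation}

\emph{Case 1: $B(n)\notin\Delta$.} By (R0), $n\ge3$. If $n<\kappa$, take $\cG(n)$. If $n\ge\kappa$, then $U(n)$ and $E(n+1)$ are outside $\Delta$ by \eqref{chain}, and we take $\cS(n,n,1)$.

\emph{Case 2: $U(n)\notin\Delta$.} If $n<\kappa$, take $\cR(n)$. Otherwise let $l$ be least such that $U(l),\dots,U(n)$ are all outside $\Delta$. Then $l>\kappa$, so $l\ge3$, and $U(l-1)\in\Delta$. By (R2), $B(l)\notin\Delta$. By \eqref{chain}, none of $E(l+1),\dots,E(n+1)$ is in $\Delta$. Take $\cS(l,n,1)$.

\emph{Case 3: $E(n+1)\notin\Delta$.} Let $l$ be least such that $E(l+1),\dots,E(n+1)$ are all outside $\Delta$. By (R0) and minimality, $l\ge3$ and $E(l)\in\Delta$. By (R3), $U(l)\notin\Delta$, and so $l\ne\kappa$. If $l<\kappa$, take $\cH(l,n+1)$. If $l>\kappa$, then \eqref{chain} with $m=l-1$ gives $U(l-1)\in\Delta$. Hence $B(l)\notin\Delta$ by (R2), and we take $\cS(l,n,2)$.

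In each case, every property that the chosen cover fails lies outside $\Delta$. The assertion about stability follows from Fact~\ref{known}.
\end{proof}

\begin{remark}
For stable theories the theorem has a short numerical form. Let $\lambda_n\in\{0,1,2,3\}$ be the number of the properties $B(n)$, $U(n)$, $E(n+1)$ that hold. By Corollary~\ref{strict}, this number determines which of them hold. The sequences that occur are exactly those in which $\lambda_2=3$ and, for every $n\ge3$, either $\lambda_n=0$ or $\lambda_n\ge\lambda_{n-1}$.
\end{remark}

\end{document}
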